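\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb}
\usepackage[british]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb{R}}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Density of Skew Brownian motion and its functionals\\ from a single exponential martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
Gairat and Shcherbakov found the joint law of the position, last zero, occupation time and local time of Skew Brownian motion.
We give a short proof of their formula by stopping one martingale twice, first with a real parameter and then with an imaginary one.
The proof needs no discrete approximation, excursion theory, time change or Markov property.
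}

\medskip

{\small {\bf Key words}: Skew Brownian motion, last zero, local time, occupation time, exponential martingale, optional stopping}
\end{abstract}

\section{Introduction}
\label{intro}

Skew Brownian motion (SBM) with parameter $p\in(0,1)$ is obtained from reflected Brownian motion by giving its excursions independent signs,
plus with probability $p$ and minus with probability $q=1-p$. It goes back to It\^o and McKean~\cite{Ito}.
It is used to model diffusion across an interface~\cite{Appu} and asset prices whose volatility jumps at a threshold~\cite{GS};
see~\cite{Lejay} for a survey.

Throughout, $W$ is a standard Brownian motion (BM) on a filtered probability space satisfying the usual conditions,
$\R_+=[0,\infty)$ and $x^{\pm}=\max(\pm x,0)$. Harrison and Shepp~\cite{Harrison} showed that SBM started at the origin is the unique solution of
\begin{equation}
\label{SBM}
X_t=W_t+(p-q)L_t,
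\end{equation}
where $L$ is the symmetric local time of $X$ at zero,
\begin{equation}
\label{L}
L_t=\lim_{\varepsilon\downarrow 0}\frac{1}{2\varepsilon}\int_0^t 1_{\{|X_s|\leq\varepsilon\}}\,ds.
\end{equation}
As in~\cite{GS}, we also consider SBM with a two-valued drift,
\begin{equation}
\label{SBMD}
X_t=W_t+\int_0^t m(X_s)\,ds+(p-q)L_t,\qquad m(x)=m_11_{\{x\geq0\}}+m_21_{\{x<0\}},
\end{equation}
where $m_1,m_2\in\R$. On each interval $[0,T]$ this equation has a solution, which is unique in law~\cite{LeGall}.

The joint density of position, local time and occupation time was computed for BM in~\cite{KS} and for SBM in~\cite{Appu},
in both cases from a Feynman--Kac formula. Gairat and Shcherbakov~\cite{GS} added the last zero as a fourth variable and found that
the density then becomes a product of three first passage densities. They applied this formula to option pricing and, in~\cite{GS2}, to diffusion with dry friction.
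Their proof counts the paths of a skew random walk and passes to the limit by local limit estimates and an invariance principle.
The shortest other route that we know assembles the formula from results of excursion theory~\cite{BPY,PY,SVY}. We describe it in Section~\ref{note}.

Our proof works directly with equation~(\ref{SBM}). One application of It\^o's formula gives an identity that contains a complex parameter.
For real values of the parameter it is a Laplace transform, which yields two of the three factors.
For imaginary values we stop at the first zero after a fixed time. Paths that have returned to zero then drop out of the imaginary part,
and what is left is a sine transform, which yields the third factor.

The two devices behind this argument are classical. With a real parameter, our martingale is of the Feynman--Kac type
used for local and occupation times of diffusions; see Pitman and Yor~\cite{PY}.
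Stopping at the first zero after a fixed time, in order to study the last zero, is the idea underlying the balayage formula of Az\'ema and Yor;
see~\cite[Chapter~VI, \S4]{RY} and~\cite{BY}.
Our contribution is to observe that the same martingale serves both purposes, so that no decomposition of the path is required.

Section~\ref{dens} contains the statements and Section~\ref{proofs} the proofs. Section~\ref{note} compares the argument with the other approaches.

\section{Joint density of the position, last zero, occupation time and local time}
\label{dens}

Denote the times spent by $X$ on the two half-lines by
$$U_t=\int_0^t1_{\{X_s\geq0\}}\,ds,\qquad N_t=t-U_t.$$
Fix $T>0$ and put
$$\tau=\max\{t\in[0,T]:X_t=0\},\qquad V=U_\tau.$$
Let $a(x)=p$ for $x\geq0$ and $a(x)=q$ for $x<0$, and let
$$h(s,y)=\frac{|y|}{\sqrt{2\pi s^3}}\,e^{-\frac{y^2}{2s}},\qquad s>0,\ y\in\R.$$
The following statement is the main result of~\cite{GS} (Theorem~1 there).

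\begin{theorem}
\label{T1}
If $X$ solves~(\ref{SBM}), then the vector $(\tau,V,X_T,L_T)$ has density
\begin{equation}
\label{psi}
\psi(t,v,x,l)=2a(x)\,h(v,pl)\,h(t-v,ql)\,h(T-t,x)
\end{equation}
on the set $\{0<v<t<T,\ x\in\R,\ l>0\}$.
\end{theorem}

The version with drift follows by a change of measure, as was pointed out in~\cite{GS}.

\begin{theorem}
\label{T2}
If $X$ solves~(\ref{SBMD}), then the density of $(\tau,V,X_T,L_T)$ on the same set is
\begin{equation}
\label{phi}
\psi(t,v,x,l)\exp\left(xm(x)-(pm_1-qm_2)l-\frac{m_1^2u+m_2^2(T-u)}{2}\right),
\end{equation}
where $u=v+(T-t)1_{\{x\geq0\}}$ is the corresponding value of $U_T$.
\end{theorem}

Theorem~\ref{T1} contains the trivariate laws of~\cite{Appu} and~\cite{KS}. Indeed, integrating out the last zero by the convolution rule recalled below
shows that $(U_T,X_T,L_T)$ has density $2a(x)h(u,pl+x^+)h(T-u,ql+x^-)$.

\begin{rem}
{\rm
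In the arXiv version of~\cite{GS}, Theorem~2 is printed with $v$ in place of $u$ in the exponent.
This omits the last excursion from the time spent above zero, which matters when $x>0$ and $m_1^2\neq m_2^2$.
The density of $(\tau,U_T,X_T,L_T)$ given there just after that theorem agrees with~(\ref{phi}).
}
\end{rem}

\section{Proofs}
\label{proofs}

Besides It\^o's formula and optional stopping, the proof of Theorem~\ref{T1} uses the basic properties of local time~\cite[Chapter~VI, \S1]{RY}.
Namely, $L$ is continuous and non-decreasing, the measure $dL_t$ is carried by the zero set of $X$, and Tanaka's formula
\begin{equation}
\label{Tanaka}
|X_t|=\int_0^t\sgn(X_s)\,dX_s+L_t
\end{equation}
holds with $\sgn(0)=0$. The zero set has Lebesgue measure zero, because the limit in~(\ref{L}) is finite.

We also need two elementary integrals. For $\alpha,y,s>0$ and $\xi\in\R$,
\begin{align}
\label{hLaplace}
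\int_0^\infty e^{-\alpha^2t/2}\,h(t,y)\,dt&=e^{-\alpha y},\\
\label{hSine}
2\int_0^\infty\sin(\xi x)\,h(s,x)\,dx&=\xi e^{-\xi^2s/2}.
\end{align}
The first is the Laplace transform of the Brownian first passage time.
The second becomes the Gaussian characteristic function after an integration by parts.
By~(\ref{hLaplace}) we have the convolution rule $h(\cdot,y)*h(\cdot,z)=h(\cdot,y+z)$ for $y,z>0$. Hence $\psi$ is a probability density:
\begin{equation}
\label{mass}
\int\psi=\int_{\R}\int_0^\infty2a(x)\,h(T,l+|x|)\,dl\,dx=2\int_0^\infty y\,h(T,y)\,dy=1.
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}

Let $X$ solve~(\ref{SBM}). For $\beta,\gamma>0$ and a complex number $\alpha$ with $\Re\alpha\geq0$, set
$$Z_t=\exp\left(-\alpha X_t^+-\beta X_t^--\frac{\alpha^2}{2}U_t-\frac{\beta^2}{2}N_t-\gamma L_t\right).$$
We use two lemmas, which are proved in Sections~\ref{proofL1} and~\ref{proofL2}. The second comes from the first by taking $\alpha$ real.

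\begin{lemma}
\label{L1}
For every bounded stopping time $\sigma$,
\begin{equation}
\label{key}
\E Z_\sigma=1-(p\alpha+q\beta+\gamma)\,\E\int_0^\sigma Z_t\,dL_t.
\end{equation}
\end{lemma}

\begin{lemma}
\label{L2}
For every Borel function $F\geq0$ on $\R_+^3$,
$$\E\int_0^\infty F(U_t,N_t,L_t)\,dL_t=\int_{\R_+^3}F(v,n,l)\,h(v,pl)\,h(n,ql)\,dv\,dn\,dl.$$
\end{lemma}

Take $\alpha=-i\xi$ with $\xi\in\R$, and write $\lambda=(\beta^2+\xi^2)/2$. Since $U_t=t-N_t$,
$$Z_t=e^{i\xi X_t^+}\,e^{-\beta X_t^-+\xi^2t/2-\lambda N_t-\gamma L_t}.$$
Thus $Z_t$ is real whenever $X_t\leq0$. In particular, the integral in~(\ref{key}) is real.

Fix $r\in(0,T]$ and let
$$\sigma=T\wedge\inf\{t\geq r:X_t=0\}.$$
The local time is constant on $[r,\sigma]$. If $\tau\geq r$, then $X_\sigma=0$, and if $\tau<r$, then $\sigma=T$.
So $\Im Z_\sigma$ vanishes outside the event $\{\tau<r,\,X_T>0\}$, and on this event $N_T=\tau-V$.
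Taking imaginary parts in~(\ref{key}) and dividing by $e^{\xi^2T/2}$, we obtain
\begin{align}
\nonumber
&\E\left[1_{\{\tau<r,\,X_T>0\}}\,e^{-\lambda(\tau-V)-\gamma L_T}\sin(\xi X_T)\right]\\
\nonumber
&\qquad=p\xi\,\E\int_0^r e^{-\lambda N_t-\gamma L_t}\,e^{-\xi^2(T-t)/2}\,dL_t\\
\label{main}
&\qquad=\int 1_{\{t<r,\,x>0\}}\,e^{-\lambda(t-v)-\gamma l}\sin(\xi x)\,\psi(t,v,x,l)\,dt\,dv\,dx\,dl.
\end{align}
The last equality is Lemma~\ref{L2} (recall that $t=U_t+N_t$) followed by~(\ref{hSine}) with $s=T-t$. Fubini's theorem applies by~(\ref{mass}).

Identity~(\ref{main}) holds for all $r\in(0,T]$, $\xi\in\R$, $\lambda>\xi^2/2$ and $\gamma>0$, and this determines the law on $\{X_T>0\}$.
Indeed, for fixed $r$ and $\xi$, uniqueness of the Laplace transform of a finite signed measure lets us replace the exponential by the indicator of any
Borel set of values of $(t-v,l)$. Next, a finite measure on $(0,\infty)$ is determined by its sine transform, which is a constant multiple of the
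Fourier transform of its odd extension. So the sine can also be replaced by the indicator of any Borel set.
The resulting product sets form a generating $\pi$-system on $\{t<T,\,x>0\}$, and $\tau<T$ when $X_T>0$.
Therefore the law of $(\tau,V,X_T,L_T)$ has density $\psi$ on $\{x>0\}$.

The process $-X$ solves~(\ref{SBM}) with $-W$ in place of $W$ and with $p$ and $q$ interchanged.
It has the same $\tau$ and $L$, while $V$ is replaced by $\tau-V$. Applying the above to $-X$ gives the density $\psi$ on $\{x<0\}$.
By~(\ref{mass}), no mass is left for $\{x=0\}$. Theorem~\ref{T1} follows.

\subsection{Proof of Lemma~\ref{L1}}
\label{proofL1}

Since $\sgn(X_s)\,dL_s=0$, equations~(\ref{SBM}) and~(\ref{Tanaka}) give $|X_t|=\int_0^t\sgn(X_s)\,dW_s+L_t$.
As $X^\pm=(|X|\pm X)/2$ and the zero set is Lebesgue-null,
\begin{equation}
\label{parts}
X_t^+=\int_0^t1_{\{X_s\geq0\}}\,dW_s+pL_t,\qquad X_t^-=-\int_0^t1_{\{X_s<0\}}\,dW_s+qL_t.
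\end{equation}
Put $H_s=\alpha1_{\{X_s\geq0\}}-\beta1_{\{X_s<0\}}$ and $\kappa=p\alpha+q\beta+\gamma\neq0$. By~(\ref{parts}),
$$Z_t=\exp\left(-\int_0^tH_s\,dW_s-\frac12\int_0^tH_s^2\,ds-\kappa L_t\right),$$
so It\^o's formula yields
$$Z_t+\kappa\int_0^tZ_s\,dL_s=1-\int_0^tZ_sH_s\,dW_s.$$
The right-hand side is a martingale, because $H$ is bounded and $|Z_s|\leq e^{|\alpha|^2s/2}$.
Since $Z_\sigma$ is bounded, optional stopping gives~(\ref{key}).

\subsection{Proof of Lemma~\ref{L2}}
\label{proofL2}

Take $\alpha>0$ and let a constant time $\sigma$ tend to infinity in~(\ref{key}). Then $0<Z_\sigma\leq e^{-\min(\alpha,\beta)^2\sigma/2}\to0$.
Since $X_t=0$ for $dL$-almost every $t$, monotone convergence gives
$$\E\int_0^\infty e^{-\frac{\alpha^2}{2}U_t-\frac{\beta^2}{2}N_t-\gamma L_t}\,dL_t=\frac{1}{p\alpha+q\beta+\gamma}
=\int_0^\infty e^{-\alpha pl}\,e^{-\beta ql}\,e^{-\gamma l}\,dl.$$
By~(\ref{hLaplace}), this is the assertion of the lemma for $F(v,n,l)=e^{-\alpha^2v/2-\beta^2n/2-\gamma l}$.
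The two sides of the lemma thus define measures on $\R_+^3$ whose Laplace transforms are finite and equal on $(0,\infty)^3$. Hence the measures coincide.

\subsection{Proof of Theorem~\ref{T2}}

Let $X$ solve~(\ref{SBM}) under $\P$, and set
$$R=\exp\left(\int_0^Tm(X_s)\,dW_s-\frac12\int_0^Tm^2(X_s)\,ds\right).$$
Since $m$ is bounded, Girsanov's theorem shows that $R\,d\P$ is a probability measure under which $W_t-\int_0^tm(X_s)\,ds$, $t\leq T$, is a BM.
Under this measure $X$ solves~(\ref{SBMD}) on $[0,T]$, with the same local time~(\ref{L}). By~(\ref{parts}),
$$\log R=m_1(X_T^+-pL_T)+m_2(qL_T-X_T^-)-\frac{m_1^2U_T+m_2^2(T-U_T)}{2}.$$
Also $U_T=V+(T-\tau)1_{\{X_T\geq0\}}$. So $R$ is the exponential factor in~(\ref{phi}) evaluated at $(\tau,V,X_T,L_T)$,
and Theorem~\ref{T2} follows from Theorem~\ref{T1} and uniqueness in law.

\section{A note on other approaches}
\label{note}

The random walk proof in~\cite{GS} needs the exact laws of the successive returns of a simple random walk, their asymptotics inside a binomial sum,
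the ballot theorem and a local limit theorem. It also needs joint weak convergence of the four discrete functionals,
of which the local time is not a continuous function of the path. None of these steps occurs above.

A derivation by excursion theory rests on four results.
\begin{enumerate}
\item[1)] The excursions of SBM, indexed by local time, form a Poisson point process. Its intensity is the mixture, with weights $p$ and $q$,
of the It\^o measure of reflected BM and its mirror image (see~\cite{Lejay}).
\item[2)] When the local time reaches $l$, the two occupation times are independent, with densities $h(\cdot,pl)$ and $h(\cdot,ql)$ (see~\cite{BPY,PY}).
\item[3)] The compensation formula splits the path at its last zero before $T$ (see~\cite[Chapter~XII]{RY} and~\cite{SVY}).
\item[4)] The entrance law of the excursion measure at time $s$ is $2a(x)h(s,x)\,dx$ (see~\cite{SVY} for the reflected case).
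\end{enumerate}
Once these are granted, formula~(\ref{psi}) takes a few lines, and they say more about the path than Theorem~\ref{T1} does.
The work, however, lies in proving them: 2) and 4) supply the factors of~(\ref{psi}), and 3) supplies its product form.
Section~\ref{proofs} assumes none of the four. Result 1) has no counterpart there, the real case of identity~(\ref{key}) replaces 2),
and the imaginary case of the same identity replaces both 3) and 4).

\begin{thebibliography}{99}

\bibitem{Appu} Appuhamillage, T., Bokil, V., Thomann, E., Waymire, E. and Wood, B. (2011).
Occupation and local times for skew Brownian motion with applications to dispersion across an interface.
{\it Annals of Applied Probability}, {\bf 21}, pp.~183--214. Corrections: ibid., pp.~2050--2051.

\bibitem{BPY} Barlow, M., Pitman, J. and Yor, M. (1989). Une extension multidimensionnelle de la loi de l'arc sinus.
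In {\it S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math.}, {\bf 1372}. Springer, pp.~294--314.

\bibitem{BY} Bentata, A. and Yor, M. (2008). From Black--Scholes and Dupire formulae to last passage times of local martingales.
Part A: arXiv:0806.0239. Part B: arXiv:0807.0788.

\bibitem{GS} Gairat, A. and Shcherbakov, V. (2017). Density of Skew Brownian motion and its functionals with application in finance.
{\it Mathematical Finance}, {\bf 27}, pp.~1069--1088. arXiv:1407.1715.

\bibitem{GS2} Gairat, A. and Shcherbakov, V. (2022). Skew Brownian motion with dry friction: joint density approach. arXiv:2202.07688.

\bibitem{Harrison} Harrison, J. and Shepp, L. (1981). On skew Brownian motion. {\it Annals of Probability}, {\bf 9}, pp.~309--313.

\bibitem{Ito} It\^o, K. and McKean, H. (1963). Brownian motions on a half line. {\it Illinois Journal of Mathematics}, {\bf 7}, pp.~181--231.

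\bibitem{KS} Karatzas, I. and Shreve, S. (1984). Trivariate density of Brownian motion, its local and occupation times, with application to stochastic control.
{\it Annals of Probability}, {\bf 12}, pp.~819--828.

\bibitem{LeGall} Le Gall, J.-F. (1984). One-dimensional stochastic differential equations involving the local times of the unknown process.
In {\it Stochastic Analysis and Applications, Lecture Notes in Math.}, {\bf 1095}. Springer, pp.~51--82.

\bibitem{Lejay} Lejay, A. (2006). On the constructions of the skew Brownian motion. {\it Probability Surveys}, {\bf 3}, pp.~413--466.

\bibitem{PY} Pitman, J. and Yor, M. (2003). Hitting, occupation and inverse local times of one-dimensional diffusions: martingale and excursion approaches.
{\it Bernoulli}, {\bf 9}, pp.~1--24.

\bibitem{RY} Revuz, D. and Yor, M. (1999). {\it Continuous Martingales and Brownian Motion.} Springer, 3rd Edition.

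\bibitem{SVY} Salminen, P., Vallois, P. and Yor, M. (2007). On the excursion theory for linear diffusions.
{\it Japanese Journal of Mathematics}, {\bf 2}, pp.~97--127. arXiv:math/0612687.

\end{thebibliography}
\end{document}
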